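\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\hM}{\widehat M}
\newcommand{\hf}{\hat f}
\newcommand{\rs}{\rho^{RS}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Witten deformation and degenerate zeros]
{Witten deformation of the analytic torsion for closed 1-forms with degenerate zeros}
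\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a flat vector bundle over a closed Riemannian manifold, let $\omega$ be a closed 1-form, and let $\rs(t)$ be the Ray--Singer torsion of the connection $\nabla^F+t\omega$. We obtain a complete expansion
$\log\rs(t)\sim a_1t+b\log(t/\pi)+a_0+\sum_{j\ge1}c_jt^{-j/m}$
as $t\to+\infty$, and compute $a_0$, $a_1$ and $b$. The zeros of $\omega$ may be of Morse--Bott type or, more generally, modelled on sums of homogeneous polynomials of arbitrary degrees in separate variables. No transversality, no rationality and no condition on the metrics is needed. For the differential of a Morse function this answers a question of Braverman. For an arbitrary closed 1-form we prove that $\log\rs(t)=a_1t+o(t)$, and we show that this remainder is optimal.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $M$ be a closed connected manifold of dimension $n$ with a Riemannian metric $g^{TM}$. Let $(F,\nabla^F)$ be a flat real vector bundle over $M$ with a Euclidean metric $g^F$, not necessarily flat. Given a smooth closed 1-form $\omega$, write $F_t$ for the bundle $F$ with the flat connection $\nabla^F+t\omega$ and the metric $g^F$. Let $\rs(t)$ be its analytic torsion \cite{RS}. If $\omega=df$, multiplication by $e^{tf}$ identifies $F_t$ with the flat bundle $F$ carrying the metric $e^{-2tf}g^F$.

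For a Morse function $f$, the behaviour of $\rs(t)$ at infinity was first studied by Burghelea, Friedlander and Kappeler \cite{BFK}. Braverman \cite{Br} deduced from the Bismut--Zhang theorem \cite{BZ} that
\begin{equation}\label{old}
\log\rs(t)=a_0+a_1t+b\log(t/\pi)+o(1).
\end{equation}
He assumed that $\nabla f$ satisfies Smale transversality and that, near the critical points, $g^F$ is flat and $g^{TM}$ is Euclidean in Morse coordinates. He computed $a_0$ and $a_1$ when the critical values are rational, and asked for formulae in general.

We remove all these assumptions and continue the expansion to all orders. We also allow forms which are not exact, and zeros which are neither isolated nor nondegenerate.

\subsection{The assumption on $\omega$}\label{split}
A component $S$ of the zero set of $\omega$ is called \emph{split} if it is a submanifold of positive codimension with the following property. A tubular neighbourhood of $S$ can be identified with a neighbourhood of the zero section of a bundle $N=N_1\oplus\dots\oplus N_l$ over $S$, in such a way that the primitive $f_S$ of $\omega$ vanishing on $S$ satisfies
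\begin{equation}\label{model}
\lim_{t\to+\infty}t\,f_S(t^{-1/m_1}y_1,\dots,t^{-1/m_l}y_l)
=P(y):=P_1(y_1)+\dots+P_l(y_l).
\end{equation}
Here $2\le m_1<\dots<m_l$ are integers, and $P_j$ is a smooth function on $N_j$ which on each fibre is a homogeneous polynomial of degree $m_j$ with no critical point other than $0$.

We call $\omega$ \emph{split} if its zero set consists of finitely many split components. We then denote by $m$ the least common multiple of all the degrees $m_j$.

Morse--Bott forms are split, with $m=2$. More generally, $S$ is split if $|\omega|$ is comparable to a positive integral power of the distance to $S$. Every isolated zero with a primitive $\sum\pm x_i^{k_i}$ is split as well. This covers birth--death points, the singularities $A_k,D_4,E_6,E_8$, and all nonzero harmonic 1-forms on surfaces.

\subsection{The local cohomology}\label{local}
For a split component put
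\[
E_S=H^\bullet(N,\{P<0\};F),\qquad E=\bigoplus_S E_S.
\]
We may assume that $TS,N_1,\dots,N_l$ are mutually orthogonal (Section~\ref{normal}). Euclidean connections on the $N_j$ then make $N$ a Riemannian manifold. We pull $F$ and its metric back from $S$ to $N$. To a form which has degree $q_j$ along the fibres of $N_j$ for each $j$, we assign the \emph{weight}
\[
\nu=\sum_j\frac{q_j-\frac12\rk N_j}{m_j}.
\]
The component of weight $\nu$ of a form $\alpha$ is denoted by $\alpha^{[\nu]}$.

By Lemma~\ref{conical}, $E_S$ is the cohomology of the complex of forms $\alpha$ such that $e^{-P}\alpha$ is rapidly decreasing. Let $L_\nu\subset E_S$ consist of the classes which have a representative with all weights at most $\nu$. For $v\in L_\nu$ put
\begin{equation}\label{grnorm}
|v|_\nu=\pi^\nu\inf_\alpha\big\|e^{-P}\alpha^{[\nu]}\big\|_{L^2(N)},
\end{equation}
where $\alpha$ runs over such representatives. By Proposition~\ref{formal}, this is a Euclidean norm on $\gr_\nu E_S=L_\nu/L_{<\nu}$. Taking orthogonal sums makes $\gr E$ a Euclidean space.

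\subsection{The surviving classes}\label{surv}
Let $p:\hM\to M$ be the covering whose points are the germs of local primitives of $\omega$. Evaluation of germs gives a function $\hf$ on $\hM$ with $d\hf=p^*\omega$. For a compactly supported $F$-valued form $\alpha$ on $\hM$ put
\[
p_t\alpha=p_*(e^{-t\hf}\alpha),
\]
where $p_*$ is the sum over the sheets. This is a chain map to the de Rham complex of $F_t$.

Each $S$ has a unique lift on which $\hf=0$. Let $B\subset\hM$ be the union of thin tubes around these lifts, chosen as in Section~\ref{tube}. Then $E=H^\bullet(B,\partial B\cap\{\hf\le0\};F)$. A closed form with compact support in $\{\hf>0\}\cup\Int B$ is called \emph{admissible}. Its restriction to $B$ has a class $\lambda(\alpha)\in E$.

Let $Z\subset E$ be the space of all such classes. Let $Y\subset Z$ consist of the classes of those admissible forms which have a compactly supported primitive. Set
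\[
E_\infty=Z/Y.
\]
The space $\gr E_\infty=\gr Z/\gr Y$ is Euclidean, being a subquotient of $\gr E$.

\begin{Prop}\label{basis}
Let $\alpha_i$ be homogeneous admissible forms whose classes form a basis of $E_\infty$. For large $t$, the forms $p_t\alpha_i$ represent a basis of $H^\bullet(M,F_t)$.
\end{Prop}

Thus $\dim E_\infty^k$ is the $k$-th Novikov number, which we denote by $n_k$. Choose the basis so that the corresponding element $\mu$ of $\det E_\infty=\det\gr E_\infty$ has norm one. Let $\mu_t\in\det H^\bullet(M,F_t)$ be the element defined by the $p_t\alpha_i$.

\subsection{Notation}\label{notation}
Fix an auxiliary Morse--Smale gradient field $X$, standard in Morse coordinates near its zeros. It need not be related to $\omega$. Let $\|\cdot\|^{\cM}$ be its Milnor metric. We shall see in Lemma~\ref{milnor} that $\|\mu_t\|^{\cM}$ is a ratio of finite determinants, and that up to an exponentially small error
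\begin{equation}\label{ell}
\log\|\mu_t\|^{\cM}=\ell_0+\ell_1t.
\end{equation}
As in \cite{BZ,Br}, let $e=e(TM,\nabla^{TM})$ be the Euler form, $\psi=\psi(TM,\nabla^{TM})$ the Mathai--Quillen current, and $\theta=\operatorname{Tr}[(g^F)^{-1}\nabla^Fg^F]$.

For any smooth function $f$, let $\cF^c\subset H^\bullet(M,F)$ be the kernel of the restriction to $\{f<c\}$. Put
\[
\cF^{>c}=\bigcup_{c'>c}\cF^{c'},\qquad G_c=\cF^c/\cF^{>c},\qquad
\chi_f(F)=\sum_{k,c}(-1)^k\,c\,\dim G_c^k .
\]
The finitely many $c$ with $G_c\neq0$ are the minimax values of $f$ (cf.\ \cite{Vi}).

\begin{Thm}\label{main}
Let $\omega$ be a split closed 1-form, and let $g^{TM}$ and $g^F$ be arbitrary.

\textup{(i)} As $t\to+\infty$, there is an asymptotic expansion to all orders
\begin{equation}\label{exp}
\log\rs(t)\sim a_1t+b\log\Big(\frac t\pi\Big)+a_0+\sum_{j\ge1}c_j\,t^{-j/m},
\end{equation}
in which
\begin{gather}
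b=-\sum_{k,\nu}(-1)^k\,\nu\,\dim\gr_\nu E_\infty^k,\label{b}\\
a_0=\ell_0-\frac12\int_M\theta\wedge X^*\psi,\qquad
a_1=\ell_1+\rk(F)\int_M\omega\wedge X^*\psi.\label{a}
\end{gather}
The $c_j$ are determined by the subspaces $Y\subset Z\subset E$ and by the Taylor series of $\omega$, $g^{TM}$ and $g^F$ along the zero set.

\textup{(ii)} Suppose that $\omega=df$. Then $E_\infty=\bigoplus_cG_c$, so that $\mu$ is an element of $\det H^\bullet(M,F)$, and
\begin{gather}
a_0=\log\|\mu\|^{\cM}-\frac12\int_M\theta\wedge X^*\psi,\label{a0}\\
a_1=\chi_f(F)-\rk(F)\int_Mfe.\label{a1}
\end{gather}
\end{Thm}

Formulae \eqref{a0} and \eqref{a1} hold for arbitrary real critical values, and so answer the question of \cite{Br}.

\subsection{The case of Morse--Bott zeros}
Here the local data are elementary. Let $H_\pm$ be the positive and negative parts of the normal Hessian along $S$. They act on subbundles $N^\pm$ of ranks $n^\pm$. Put $\kappa=(|\det H_-|/\det H_+)^{1/2}$, and let $o(\cdot)$ denote the orientation bundle.

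\begin{Cor}\label{bott}
Let $\omega$ be a Morse--Bott form. Then Theorem~\ref{main} holds with $m=2$. The space $E_S=H^{\bullet-n^-}(S,F\otimes o(N^-))$ has the single weight $\nu=(n^--n^+)/4$, and
\begin{equation}\label{kappa}
|v|_\nu^2=\min_{[\xi]=v}\int_S\kappa\,|\xi|^2\,dv_S .
\end{equation}
If $\omega$ is a Morse form, then $c_j=0$ for odd $j$, and
$b=\sum_k(-1)^k\big(\frac n4-\frac k2\big)n_k$.
\end{Cor}

\subsection{The case of an arbitrary closed form}
Without a hypothesis on the zeros, only the first term of \eqref{exp} remains.

\begin{Thm}\label{general}
\textup{(i)} For every smooth closed 1-form there is $a_1\in\R$ such that $\log\rs(t)=a_1t+o(t)$. If $\omega=df$, then $a_1$ is given by \eqref{a1}.

\textup{(ii)} There is a smooth function $f$ on a closed 3-manifold with the following property. For every function $\varphi(t)=o(t)$ there is an orthogonally flat bundle of rank two for which $a_1=0$, while $\log\rs(t)>\varphi(t)$ for arbitrarily large values of $t$.
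\end{Thm}

\begin{Rem}
Even \eqref{old} can fail for a real analytic function: Section~\ref{sphere} exhibits a term $\log\log t$. We do not determine the lower order terms for general analytic forms.
\end{Rem}

\begin{Rem}
For Morse forms, Burghelea and Haller \cite{BH} related $\rs(t)$ to instantons and closed orbits, under transversality and exponential growth assumptions. \'Alvarez L\'opez, Kordyukov and Leichtnam \cite{AKL} found the limit of a related zeta invariant for a class of Morse forms with adapted metrics. The deformation by a Morse--Bott form appears in \cite{BF}.

Le Peutrec, Nier and Viterbo \cite{LNV1,LNV2} showed that the finite bars of the bar code of $f$ govern the exponentially small eigenvalues, and that the prefactors come from local problems. Formula \eqref{a1} involves the infinite bars instead. In degree zero, the small eigenvalues were computed for Morse--Bott potentials in \cite{ABM}, and for a class of sums of powers in \cite{De}.
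\end{Rem}

\subsection{The method of the proof}
As in \cite{Br}, the Bismut--Zhang theorem reduces the problem to the $L^2$ metric on $H^\bullet(M,F_t)$. We estimate this metric without using the small eigenvalues. Closed test forms bound it from above, and closed test forms for the dual bundle bound it from below. Two-sided variational estimates are familiar in the study of capacities, cf.\ \cite{BEGK}.

Near the zeros, the test forms come from a Hodge theory over formal series, in the spirit of Mazzeo--Melrose \cite{MM} and Forman \cite{Fo} (Sections~\ref{S:model} and~\ref{S:formal}). In Section~\ref{S:surv} we determine which of them extend to $M$, by linear algebra over a field of Novikov type (cf.\ \cite{UZ}). In Section~\ref{S:proof} we find that the two bounds agree to all orders. Theorem~\ref{general} is proved in Section~\ref{S:general}.

\section{The Ray--Singer metric and the Milnor metric}

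\subsection{The $L^2$ metric}
For a graded space put $\det V=\bigotimes_k(\det V^k)^{(-1)^k}$. The $L^2$ norm of a class in $H^\bullet(M,F_t)$ is the least norm of a representative. It induces a metric $|\cdot|_{L^2}$ on the determinant line. With $\Delta_t^k$ the Laplacian of $F_t$, we use the conventions of \cite{BZ,Br}:
\begin{equation}\label{rsdef}
\log\rs(t)=\frac12\sum_k(-1)^kk\log{\det}'\Delta_t^k,\qquad
\|\cdot\|^{RS}=\rs(t)\,|\cdot|_{L^2}.
\end{equation}

Let $F^\vee=F^*\otimes o(TM)$. A superscript $\vee$ will mark any object built from $(F^\vee,-\omega)$ in place of $(F,\omega)$. The Hodge star operator shows that the $L^2$ metrics on $H^k(M,F_t)$ and $H^{n-k}(M,(F_t)^\vee)$ are dual to each other under the Poincar\'e pairing.

\subsection{The Bismut--Zhang theorem}
The Thom--Smale complex of $X$ is the orthogonal sum of the fibres of the bundle at the zeros of $X$. Its determinant line is canonically that of the cohomology. The resulting metric on the latter is the Milnor metric. Theorem~0.2 of \cite{BZ} states that, for any flat bundle and any metrics,
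\begin{equation}\label{bz}
\log\frac{\|\cdot\|^{RS}}{\|\cdot\|^{\cM}}=-\frac12\int_M\theta\wedge X^*\psi .
\end{equation}
For $F_t$ the form $\theta$ becomes $\theta-2t\rk(F)\omega$. Hence, on $\det H^\bullet(M,F_t)$,
\begin{equation}\label{bzt}
\log\frac{\|\cdot\|^{RS}}{\|\cdot\|^{\cM}}
=-\frac12\int_M\theta\wedge X^*\psi+t\rk(F)\int_M\omega\wedge X^*\psi .
\end{equation}
We also use the following case of the anomaly formula \cite[Theorem 0.1]{BZ}. For smooth $f$,
\begin{equation}\label{anomaly}
\log\|\cdot\|^{RS}_{e^{-2tf}g^F}=\log\|\cdot\|^{RS}_{g^F}-t\rk(F)\int_Mfe .
\end{equation}

\subsection{Exponential polynomials}
An \emph{exponential polynomial} is a finite sum $\sum_c x_ce^{ct}$ with $c,x_c\in\R$. Let $\LL$ be the field of fractions of the ring of these functions. Each nonzero element of $\LL$ equals some $xe^{ct}$ up to an exponentially small relative error as $t\to+\infty$. In particular, $\LL$ is an ordered field.

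\begin{Lem}\label{milnor}
Let $\omega$ be any closed 1-form. Let $\alpha_i$ be closed compactly supported forms on $\hM$ such that, for large $t$, the $p_t\alpha_i$ give a homogeneous basis of $H^\bullet(M,F_t)$. Then the corresponding element $\mu_t$ satisfies \eqref{ell} for some $\ell_0,\ell_1$.
\end{Lem}

\begin{proof}
The Euclidean space underlying the Thom--Smale complex of $F_t$ does not depend on $t$. Parallel transport in $F_t$ along a path is that in $F$ multiplied by $\exp(-t\int\omega)$. So the entries of the differential are exponential polynomials.

The integral of $p_t\alpha_i$ over the unstable cell of a zero $x$ of $X$ is
$\sum e^{-t\hf(\hat x)}\int_{W^u(\hat x)}\alpha_i$,
summed over the lifts $\hat x$ of $x$. The sum is finite, so it is an exponential polynomial too. The norm $\|\mu_t\|^{\cM}$ is the absolute value of an alternating product of determinants formed from these data. For large $t$ it is therefore a positive element of $\LL$.
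\end{proof}

\section{The model of a split component}\label{S:model}

In this section and the next we fix $S$ and write $f=f_S$.

\subsection{Dilations}\label{normal}
Put $\delta_sy=(s^{m/m_1}y_1,\dots,s^{m/m_l}y_l)$, so that $P\circ\delta_s=s^mP$. By \eqref{model} and Taylor's formula, $f_\eps=\eps^{-m}f\circ\delta_\eps$ is smooth in $(\eps,y)$ up to $\eps=0$, and $f_0=P$. Its Taylor coefficients in $\eps$ are polynomial along the fibres.

To make the summands orthogonal, write $N_{l+1}=TS$. There are bundle maps $A_{ji}:N_i\to N_j$, $i<j$, such that the graphs $\{y_i+\sum_{j>i}A_{ji}y_i\}$ are mutually orthogonal. Let $\Psi(y)$ be the parallel transport of $(y_j+\sum_{i<j}A_{ji}y_i)_{j\le l}$, for unit time, along the geodesic of $S$ with velocity $\sum_iA_{l+1,i}y_i$. Since the $m_j$ increase, $\delta_\eps^{-1}\Psi\delta_\eps$ tends to the identity as $\eps\to0$. Composing the tubular neighbourhood with $\Psi$ therefore preserves \eqref{model} and achieves the orthogonality.

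Let $\Sigma\subset N$ be the unit sphere bundle. Define $\varrho:N\to[0,\infty)$ by $\varrho|_\Sigma=1$ and $\varrho\circ\delta_s=s\varrho$. By Euler's identity, $0$ is a regular value of $P$ on $\Sigma$, and also on each fibre of $\Sigma$.

\subsection{Two complexes}
Let $\cS$ be the space of $F$-valued forms on $N$ which decrease rapidly, with all derivatives, along the fibres. Put $\cA=e^P\cS$. Let $\cC\subset\cA$ consist of the forms which, outside a compact set, are pulled back along the orbits of $\delta_s$ from a form with compact support in $\Sigma\cap\{P>0\}$.

Attach $\Sigma$ to $N$ at infinity to get a compact manifold $\overline N$. The complex $\cC$ computes $H^\bullet(\overline N,\Sigma\cap\{P\le0\};F)=E_S$. By Lefschetz duality, integration over $N$ is a perfect pairing $\langle\cdot,\cdot\rangle$ between $E_S$ and $E_S^\vee$.

The next lemma is an analogue of a theorem of Farber and Shustin \cite{FS} on polynomial forms.

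\begin{Lem}\label{conical}
The inclusion $\cC\subset\cA$ induces an isomorphism in cohomology.
\end{Lem}

\begin{proof}
The pairing extends to $\cA\times\cA^\vee$, and Stokes' formula holds there. This proves injectivity. To prove surjectivity, we modify a closed form $\alpha\in\cA$ in three steps.

Extend the gradient of $P|_\Sigma$ by dilations to a field tangent to the level sets of $\varrho$, and cut it off inside $\{\varrho<1\}$. Its flow $\Phi_u$ preserves $\cS$, and $P\circ\Phi_{-u}\le P$ for $u\ge0$. By Cartan's formula, $\alpha$ is cohomologous in $\cA$ to
\[
\alpha'=\Phi_{-1}^*\alpha\in e^{P'}\cS,\qquad P'=P\circ\Phi_{-1}.
\]
As $0$ is a regular value, $P'<0$ on the cone $\Gamma=\{\varrho\ge1,\ P\le2a\varrho^m\}$ for some $a>0$.

Let $R$ be the vector field generating the dilations. On $\Gamma$ we have $\alpha'=d\gamma$ with
\[
\gamma=-\int_1^\infty\delta_s^*(i_R\alpha')\,\frac{ds}s .
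\]
Since $P'\circ\delta_s\le P'\le P$ on $\Gamma$ for $s\ge1$, the form $e^{-P}\gamma$ decreases rapidly there. Multiply $\gamma$ by a cutoff supported in $\Gamma$ and invariant under dilations for $\varrho\ge2$. Subtracting the differential of the product, we obtain $\alpha''\in\cA$ which vanishes on $\{\varrho\ge2,\ P\le a\varrho^m\}$.

Finally, let $u\le1$ be a smooth function of $\varrho$, equal to $1$ for $\varrho\le2$ and to $3/\varrho$ for $\varrho\ge4$, with $u\varrho\ge2$ in between. The pull-back of $\alpha''$ by $y\mapsto\delta_{u(y)}y$ lies in $\cC$. It differs from $\alpha''$ by the differential of
\[
\gamma'(y)=\int_{u(y)}^1(\delta_s^*i_R\alpha'')(y)\,\frac{ds}s .
\]
This form is supported where $P\ge a\varrho^m$. There $P\circ\delta_s\le P$ for $\frac12\le s\le1$, and $P\circ\delta_s\le P-\frac a2\varrho^m$ for $s\le\frac12$. Hence $\gamma'\in\cA$.
\end{proof}

\subsection{The tube}\label{tube}
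Choose closed forms $\alpha_v\in\cC$ and $\beta_w\in\cC^\vee$ which represent $v\in E_S$ and $w\in E_S^\vee$ and depend linearly on them. We may assume that on $\{\varrho\ge1\}$ they are pulled back from $\Sigma$. For some $a>0$ they are supported there in $\{P\ge2a\varrho^m\}$ and $\{P\le-2a\varrho^m\}$ respectively.

Fix $r>0$ so small that $|f-P|\le a\varrho^m$ on $\{\varrho\le2r\}$, and put $B=\{\varrho\le r\}$. For $0<s<r/2$ put
\[
\alpha_v^s=\delta_{1/s}^*\alpha_v,\qquad \beta_w^s=\delta_{1/s}^*\beta_w .
\]
Inside $\{\varrho\le2r\}$ we have
\begin{equation}\label{supp}
\operatorname{supp}\alpha_v^s\subset\{\varrho\le s\}\cup\{f\ge a\varrho^m\},\qquad
\operatorname{supp}\beta_w^s\subset\{\varrho\le s\}\cup\{f\le-a\varrho^m\}.
\end{equation}
By Cartan's formula, a change of $s$ changes these forms by differentials of forms supported in $\{\varrho<r/2\}$.

As $r\to0$, $f_r$ tends to $P$ in $C^1(\Sigma)$. So for small $r$ an isotopy of $\Sigma$ supported in $\{|P|<2a\}$ carries $\{f_r\le0\}$ to $\{P\le0\}$. Thus $v\mapsto\alpha_v^s$ identifies $E_S$ with $H^\bullet(B,\partial B\cap\{f\le0\};F)$, and likewise for $E_S^\vee$. We use the same $a$ and $r$ for all components, and take the tubes $\{\varrho\le2r\}$ disjoint in $M$.

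\section{Formal Hodge theory}\label{S:formal}

\subsection{Rescaling}
Put $\eps=t^{-1/m}$, and let $\nu_0$ be the weight of $0$-forms. Define $T\alpha=t^{\nu-\nu_0}e^{-P}\alpha$ for $\alpha$ of weight $\nu$. Both $t^{\nu-\nu_0}$ and $t^{2\nu_0}$ are integral powers of $\eps$.

The connections identify $\Lambda T^*N\otimes F$ with a bundle pulled back from $S$. Near $S$, the integrand of the $L^2$ product of $M$ is $\langle G\,\cdot,\cdot\rangle\,dv_N$, where $G$ is a smooth symmetric endomorphism equal to $1$ on $S$. A change of variables gives
\begin{equation}\label{rescale}
\big\|e^{-tf}\delta_{1/\eps}^*\alpha\big\|^2_{L^2(B)}
=t^{2\nu_0}\int_{\varrho\le r/\eps}\langle G_\eps T\alpha,T\alpha\rangle\,dv_N,
\qquad G_\eps=e^{-2(f_\eps-P)}\,G\circ\delta_\eps .
\end{equation}
The Taylor series $\mathbf G=1+O(\eps)$ of $G_\eps$ has fibrewise polynomial coefficients.

We now treat $\eps$ as a formal variable, and order the field $\K=\R((\eps))$ by the sign of the leading coefficient. The $L^2$ product $\langle\cdot,\cdot\rangle_N$ of $N$ extends to a positive definite $\K$-bilinear form on $\cS((\eps))$. On $\cA((\eps))$ we use the positive definite form
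\[
(\alpha,\alpha')=t^{2\nu_0}\langle\mathbf GT\alpha,T\alpha'\rangle_N .
\]

\begin{Lem}\label{proj}
There is a projection $Q$ of $\cS((\eps))$ onto the image of $d_\eps=TdT^{-1}$ which is orthogonal for $\langle\cdot,\cdot\rangle_N$.
\end{Lem}

\begin{proof}
On $N$, the operator $d$ is the sum of the differentials along the fibres of the $N_j$, a horizontal part which preserves all the $q_j$, and curvature terms which lower one of the $q_j$. Hence
\[
D:=d_\eps+d_\eps^*=D_V+D_H+O(\eps),\qquad D_V=\sum_j\eps^{-m/m_j}D_j .
\]
Here $D_H$ is horizontal, and $D_j$ is the sum of the fibrewise operator $d+dP_j\wedge$ on $N_j$ and its adjoint. The $D_j$ act in separate variables and anticommute.

On a fibre of $N_j$, the operator $D_j^2$ is the Laplacian plus $|\nabla P_j|^2$ plus a matrix polynomial of degree $m_j-2$. Moreover, $|\nabla P_j|$ is comparable to $|y_j|^{m_j-1}$. Such an operator is globally elliptic. It is Fredholm on a scale of weighted Sobolev spaces whose intersection is the Schwartz space, and its kernel lies in that space \cite[Chapter 1]{NR}.

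By Lemma~\ref{conical}, applied to one fibre, this kernel is the cohomology of the fibre relative to $\{P_j<0\}$. Its dimension is constant on $S$, because $0$ is a regular value of $P_j$ on each unit sphere. So the projection $\Pi_j$ onto the kernel, and the inverse of $D_j$ on its complement, depend smoothly on the point of $S$. They therefore act on $\cS$. The $\Pi_j$ commute with each other and with all the $D_i$.

Put $\Pi=\Pi_1\cdots\Pi_l$. The space $(1-\Pi)\cS$ is the direct sum of the spaces $\Pi_1\cdots\Pi_{j-1}(1-\Pi_j)\cS$. On the $j$-th of them, $D_V=\eps^{-m/m_j}(D_j+O(\eps))$ and $D_j$ is invertible. Thus $D_V$ has an inverse of order $O(\eps)$ on $(1-\Pi)\cS((\eps))$. By the Neumann series, so does $(1-\Pi)D(1-\Pi)$. The Schur complement of this block in $D$ is $\Pi D_H\Pi+O(\eps)$.

Now $\Pi\cS$ is the space of forms on $S$ with values in a bundle of finite rank. For a function $h$ on $S$, the commutator $[D_H,h]$ is Clifford multiplication by $dh$, which commutes with $\Pi$. So $\Pi D_H\Pi$ is a symmetric elliptic operator of first order on $S$. It is invertible on the complement of its finite dimensional kernel. A second Schur complement reduces $D$ to a square matrix over $\K$.

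It follows that $\ker D$ and $\operatorname{coker}D$ have the same finite dimension over $\K$. Since $D$ is symmetric, $\cS((\eps))=\ker D\oplus\im D$. Since $d_\eps^2=0$, this yields the orthogonal decomposition $\cS((\eps))=\ker D\oplus\im d_\eps\oplus\im d_\eps^*$.
\end{proof}

\begin{Prop}\label{formal}
\textup{(i)} For $v\in E_S$ there is a unique $h_v\in\alpha_v+d\cA((\eps))$ which is orthogonal to $d\cA((\eps))$ for $(\cdot,\cdot)$. Put $g(v,v')=(h_v,h_{v'})\in\K$.

\textup{(ii)} Formula \eqref{grnorm} defines a Euclidean norm on $\gr_\nu E_S$. If $v\in L_\nu$ and $v'\in L_{\nu'}$ have images $\bar v\in\gr_\nu E_S$ and $\bar v'\in\gr_{\nu'}E_S$, then
\begin{equation}\label{leading}
g(v,v')=(t/\pi)^{\nu+\nu'}\big(\langle\bar v,\bar v'\rangle_{\gr}+o(1)\big).
\end{equation}

\textup{(iii)} The forms $g$ and $g^\vee$ are dual to each other.
\end{Prop}

\begin{proof}
(i) We have $\langle Qu,Qu\rangle_N\le\langle u,u\rangle_N$, so $Q$ does not lower the order in $\eps$. Hence $Q\mathbf G=1+Q(\mathbf G-1)$ is invertible on $\im d_\eps$ by the Neumann series. The equation $Q\mathbf G(T\alpha_v+u)=0$ thus has a unique solution $u\in\im d_\eps$. Take $h_v=\alpha_v+T^{-1}u$.

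(ii) We may assume that $\nu$ is the weight of some form on $N$. Let $I$ be the infimum in \eqref{grnorm}. Every representative $\alpha$ of $v$ satisfies $(h_v,h_v)\le(\alpha,\alpha)$. Therefore
\[
Th_v=t^{\nu-\nu_0}\big(u_v+O(\eps)\big),\qquad \|u_v\|_N\le I .
\]
Let $h$ be the coefficient of $\eps^0$ in $h_v$. It is a closed form representing $v$. For any weight $\nu'$, the component of weight $\nu'$ of the coefficient of $t^{\nu'-\nu_0}$ in $Th_v$ is $e^{-P}h^{[\nu']}$. So $h$ has all weights at most $\nu$, and $u_v^{[\nu]}=e^{-P}h^{[\nu]}$. This gives $\|u_v^{[\nu]}\|_N\ge I$.

We conclude that $u_v$ has pure weight $\nu$ and norm $I$. It depends linearly on $v$, and it vanishes exactly when $v\in L_{<\nu}$. As forms of different weights are orthogonal, (ii) follows.

(iii) Define $\star:\cA((\eps))\to\cA^\vee((\eps))$ by
$\alpha\wedge\star\alpha'=t^{2\nu_0}\langle\mathbf GT\alpha,T\alpha'\rangle\,dv_N$.
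This is the Laurent expansion of the rescaled Hodge star operator of $g^{TM}$ and $e^{-2tf}g^F$, so it is an isometric isomorphism.

The form $\star h_v$ is closed, because $h_v$ is orthogonal to exact forms. It is orthogonal to exact forms, because $h_v$ is closed. By Lemma~\ref{conical} and uniqueness in (i), $\star h_v=h^\vee_{v^*}$ for some $v^*\in E_S^\vee\otimes\K$. Then $g(v',v)=\langle v',v^*\rangle$ and $g^\vee(v^*,v^*)=g(v,v)$, which is the assertion.
\end{proof}

By Borel's lemma, there are Euclidean norms $|\cdot|_t$ on $E_S$, defined for large $t$, whose Gram matrix has the asymptotic expansion $g$. We take different degrees to be orthogonal. These norms are comparable to a fixed norm up to powers of $t$. By (iii), the dual norms on $E_S^\vee$ have the expansion $g^\vee$.

\begin{Prop}\label{test}
Fix $J>0$ and $s<r/2$. For large $t$ there are forms $\alpha_{v,t}$ on $B$, linear in $v\in E_S$, which differ from $\alpha_v^s$ by the differential of a form supported in $\{\varrho<r/2\}$ and satisfy
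\[
\|e^{-tf}\alpha_{v,t}\|_{L^2(B)}\le\big(1+O(t^{-J})\big)|v|_t .
\]
The same holds for $E_S^\vee$ with the dual norms.
\end{Prop}

\begin{proof}
Write $h_v=\alpha_v+d\gamma_v$ with $\gamma_v$ linear in $v$, and let $\gamma_v'$ be a finite truncation of $\gamma_v$. Let $\chi_\eps=\chi(\eps^{1/(m+2)}\varrho)$, where $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Put
\[
\alpha_{v,t}=\delta_{1/\eps}^*\big(\alpha_v+d(\chi_\eps\gamma_v')\big).
\]
We evaluate \eqref{rescale} for this form. On the support of $\chi_\eps$ the function $f_\eps-P=O(\eps\varrho^{m+1})$ is bounded. The Taylor remainder of $G_\eps$ of order $i$ is bounded there by $\eps^i$ times a polynomial in $\varrho$. The region where $d\chi_\eps\ne0$ contributes $O(\eps^\infty)$, by rapid decrease. Outside the support of $\chi_\eps$ only $\alpha_v$ remains, and $f_\eps\ge a\varrho^m$ on its support. So this region also contributes $O(\eps^\infty)$.

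Thus \eqref{rescale} agrees with $g(v,v)$ to any prescribed order, provided the truncation is long enough. Since $|\cdot|_t$ is polynomially comparable to a fixed norm, the estimate follows.
\end{proof}

\section{The surviving classes}\label{S:surv}

Let $\tau_c$ be the deck transformation of $\hM$ which adds $c\in\R$ to a primitive. Then $\hf\circ\tau_c=\hf+c$. For compactly supported forms with values in $F$ and $F^\vee$ we have
\begin{equation}\label{pairing}
\int_Mp_t\alpha\wedge p_{-t}\beta=\sum_ce^{-ct}\int_{\hM}\alpha\wedge\tau_{c*}\beta ,
\end{equation}
and the sum is finite. From now on the tubes are lifted to $\hM$ so that $\hf=f_S$ on them, and $B$ is their union. A form is admissible for $(F^\vee,-\omega)$ if it is closed and has compact support in $\{\hf<0\}\cup\Int B$.

\begin{Lem}\label{standard}
\textup{(i)} Let $\alpha$ be admissible, $v=\lambda(\alpha)$ and $s<r/2$. By adding the differential of a form supported in $\Int B$, one can make $\alpha$ equal to $\alpha_v^s$ on $\{\varrho\le r/2\}$, with support in $\{\varrho\le s\}\cup\{\hf>0\}$.

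\textup{(ii)} If $\beta$ is admissible for the dual data, then $\int_{\hM}\alpha\wedge\beta=\langle\lambda(\alpha),\lambda^\vee(\beta)\rangle$. The pairing \eqref{pairing} tends to this number exponentially fast.
\end{Lem}

\begin{proof}
(i) On $B$ we have $\alpha-\alpha_v^s=d\gamma$, where $\gamma$ vanishes near $\partial B\cap\{\hf\le0\}$. In a thin collar of $\partial B$, the supports of $\alpha$ and $\gamma$ lie in $\{\hf>0\}$. Cut $\gamma$ off in this collar and subtract its differential from $\alpha$.

(ii) Apply (i) to both forms. This does not change the integrals in \eqref{pairing}. The supports now meet only in $\{\varrho\le s\}$, which gives the first assertion. Given $c<0$, for small $s$ the supports lie in $\{\hf>c/2\}$ and $\{\hf<-c/2\}$ respectively. So the term of index $c$ in \eqref{pairing} vanishes.
\end{proof}

\subsection{A finite dimensional model}\label{finite}
In this subsection and the next lemma, $\omega$ is any closed 1-form. Let $V\subset\hM$ be open with $p(V)=M$, and put $V^\pm=\bigcup_{\pm c\ge0}\tau_cV$. Take a smooth triangulation of $M$ so fine that each simplex has a lift whose closed star lies in $V$. Fix such lifts, and a basis of flat sections of $F$ over each.

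A finite cochain $x$ on $\hM$ with coefficients in $F$ can be written uniquely as $\sum\tau_{c*}x_c$, with each $x_c$ supported on the chosen lifts. The same holds for a finite chain $z$ with coefficients in $F^*$. Regard $x_c$ and $z_c$ as column vectors, and identify $x$ and $z$ with the vectors of exponential polynomials
\[
x(t)=\sum e^{-ct}x_c,\qquad z(t)=\sum e^{ct}z_c .
\]
Then
\begin{equation}\label{dot}
x(t)\cdot z(t)=\sum_ce^{-ct}\,x(\tau_{c*}z).
\end{equation}
The coboundary is a matrix $\partial(t)$ of exponential polynomials, and the boundary is its transpose. For each $t$, the matrix $\partial(t)$ is the simplicial differential of $F_t$. Its rank for large $t$ is its rank over $\LL$. So $n_k=\dim H^k(M,F_t)$ is constant for large $t$.

Call $x$ or $z$ \emph{bounded} if it is bounded as $t\to+\infty$. If both are bounded, then $x(z)=\lim x(t)\cdot z(t)$. A bounded chain lies in $V^-$.

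Let $W$ be Whitney's map from cochains to smooth forms \cite[Chapter IV]{Wh}. It is a chain map and a right inverse to integration. The support of $Wx$ lies in the stars of the simplices on which $x\neq0$. In particular, $Wx$ is supported in $V^+$ if $x$ is bounded.

\begin{Lem}\label{dualsystem}
There are closed forms $\alpha_1,\dots,\alpha_{n_k}\in\Omega^k_c(V^+,F)$ and $\beta_1,\dots,\beta_{n_k}\in\Omega_c^{n-k}(V^-,F^\vee)$ such that $\int_Mp_t\alpha_i\wedge p_{-t}\beta_j\to\delta_{ij}$.
\end{Lem}

\begin{proof}
Since $\LL$ is ordered, the space of vectors over $\LL$ of degree $k$ killed by $\partial$ and by its transpose has dimension $n_k$. Take an orthogonal basis $x_i$ of this space and clear denominators. Multiply each vector by a suitable $Ce^{ct}$, so that $x_i\cdot x_j\to\delta_{ij}$.

Each $x_i$ is now both a bounded cocycle and a bounded cycle. Put $\alpha_i=Wx_i$, and let $\beta_j$ be a Poincar\'e dual of the cycle $x_j$ in the open set $V^-$. By \eqref{pairing} and \eqref{dot}, the integral equals $x_i\cdot x_j$.
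\end{proof}

\begin{Prop}\label{duality}
Let $\omega$ be split. Then $Y$ is the annihilator of $Z^\vee$, $Y^\vee$ is the annihilator of $Z$, and $\dim E_\infty^k\ge n_k$.
\end{Prop}

\begin{proof}
\emph{Step 1: the gradient flow.}
Let $\phi_u$ be the gradient flow of $\hf$. As $\omega\ne0$ on $\{r/2\le\varrho\le r\}$, there is $\eta\in(0,ar^m)$ such that $\hf$ increases by more than $\eta$ along any trajectory crossing this shell. Put $U=\{\varrho<r/2,\ |\hf|<\eta\}$.

Let $O^+$ be the open set of points whose forward trajectory meets $U\cup\{\hf>0\}$. Define $O^-$ in the same way, with backward trajectories and $U\cup\{\hf<0\}$. A forward trajectory from $U$ either enters $\{\hf>0\}$ before reaching $\partial B$, or stays in $\Int B$. In the second case it tends to the zero set, and $\hf$ tends to $0$. It follows that $\tau_cO^+\subset O^+$ for $c\ge0$. It also follows that, for large $u$, the flow $\phi_u$ carries any given compact subset of $O^+$ into $\{\hf>0\}\cup\Int B$.

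Hence, if $\alpha$ is closed with compact support in $O^+$, then $\phi_{u*}\alpha$ is admissible for large $u$. It differs from $\alpha$ by the differential of a form with compact support in the forward orbit of $\operatorname{supp}\alpha$.

Fix $s$ with $\{\varrho\le s\}\subset U$. Multiply $\alpha_v^s$ and $\beta_w^s$ by a cutoff equal to $1$ near $B$ and supported in $\{\varrho<2r\}$, and call the results $\check\alpha_v$ and $\check\beta_w$. By \eqref{supp}, $d\check\alpha_v$ is supported in $\{\hf>\eta\}$ and $d\check\beta_w$ in $\{\hf<-\eta\}$. Also $\int\check\alpha_v\wedge\check\beta_w=\langle v,w\rangle$.

Let $\alpha$ be closed with compact support in $O^+\cap\{\hf>-\eta\}$. By Stokes' formula, for large $u$,
\begin{equation}\label{detect}
\int\alpha\wedge\check\beta_w=\int\phi_{u*}\alpha\wedge\check\beta_w
=\langle\lambda(\phi_{u*}\alpha),w\rangle .
\end{equation}
The symmetric statements hold for $O^-$.

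\emph{Step 2: the triangulation.}
Choose compact sets
\[
A^\pm\subset\{\varrho<2r\}\cap\big(U\cup\{\pm\hf>0\}\big)
\]
whose interiors contain the supports of all the $\check\alpha_v$ and all the $\check\beta_w$ respectively. Put
\[
V=\big(O^+\cap O^-\cap\{|\hf|<\eta\}\big)\setminus
\Big(\bigcup_{c>0}\tau_cA^+\cup\bigcup_{c<0}\tau_cA^-\Big).
\]
The covering is trivial over the tubes, so $V$ is open and contains $U$.

Consider a point of $M\setminus p(U)$ and its lift with $\hf=0$. This lift is not critical, so it lies in $O^+\cap O^-$. It is not of the form $\tau_cy$ with $c>0$ and $y\in A^+$, since $\hf(y)<0$ would force $y\in U$. The same argument applies to $A^-$. Thus $p(V)=M$.

We use the model of Section~\ref{finite} for this $V$. By construction, $V^\pm\subset O^\pm\cap\{\pm\hf>-\eta\}$. Moreover, integration of a form supported in $A^+$ gives a bounded cochain, and every simplicial chain in $A^-$ is bounded.

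By Poincar\'e duality, $\check\beta_w$ defines a homology class of $\Int A^-$ relative to $\Int A^-\cap\{\hf<-\eta\}$. We take the triangulation so fine that these classes are represented by simplicial chains $z_w$. Then
\begin{equation}\label{zw}
\int_{z_w}\alpha=\int\alpha\wedge\check\beta_w
\end{equation}
for every $\alpha$ which is closed on $\Int A^-$ and vanishes on $\{\hf<-\eta\}$.

\emph{Step 3: the annihilator.}
By Lemma~\ref{standard}(ii), $Y$ annihilates $Z^\vee$. Conversely, let $v\in E^k$ annihilate $Z^\vee$, and let $x$ be the bounded cochain of integrals of $\check\alpha_v$.

Let $z$ be any bounded cycle. It has a Poincar\'e dual form supported in $O^-\cap\{\hf<\eta\}$, and $\check\alpha_v$ is closed on this set. By the symmetric version of \eqref{detect}, $x(z)$ is the pairing of $v$ with an element of $Z^\vee$. Hence $x(z)=0$.

Decompose $x$ orthogonally over $\LL$ into a coboundary and a cycle. After clearing denominators we get
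\[
qx=\partial y+z,\qquad \partial y\cdot z=0,
\]
where $y$ is a finite cochain, $z$ is a finite cycle, and $q$ is an exponential polynomial tending to $1$. Both summands are bounded. Then $z\cdot z=q\,x\cdot z\to x(z)=0$, so $\partial y-x\to0$.

The form $\alpha=W\partial y=dWy$ is supported in $V^+$. Applying \eqref{zw} to $\alpha$ and to $\check\alpha_v$ gives
\[
\int\alpha\wedge\check\beta_w=\lim\partial y\cdot z_w=\lim x\cdot z_w
=\int\check\alpha_v\wedge\check\beta_w=\langle v,w\rangle .
\]
By \eqref{detect}, $v=\lambda(\phi_{u*}\alpha)$ for large $u$. Thus $v\in Y$. The assertion about $Y^\vee$ follows by symmetry.

\emph{Step 4: the dimension.}
Take the forms of Lemma~\ref{dualsystem} for the same $V$, and make them admissible by the flow. This does not change their pairings. By Lemma~\ref{standard}(ii), the pairing between $Z^k$ and $Z^\vee$ has rank at least $n_k$. By Step 3, this rank is $\dim E_\infty^k$.
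\end{proof}

\section{Proof of Proposition \ref{basis} and Theorem \ref{main}}\label{S:proof}

Give $E$ the orthogonal sum of the norms $|\cdot|_t$, and give $E_\infty$ the subquotient norm, again denoted by $|\cdot|_t$. Let $\sigma_t:E_\infty\to H^\bullet(M,F_t)$ send the class of $\alpha_i$ to that of $p_t\alpha_i$, where the $\alpha_i$ are as in Proposition~\ref{basis}. The following statement contains that proposition.

\begin{Prop}\label{isometry}
For large $t$ the map $\sigma_t$ is an isomorphism, and
$|\sigma_tv|_{L^2}=\big(1+O(t^{-J})\big)|v|_t$ for every $J$, uniformly in $v$.
\end{Prop}

\begin{proof}
Complete the $\alpha_i$ by admissible forms which have compactly supported primitives and give a basis of $Y$. We obtain admissible forms $\hat\alpha_v$, linear in $v\in Z$, such that $\lambda(\hat\alpha_v)=v$ and $p_t\hat\alpha_v$ represents $\sigma_t[v]$.

Normalize them by Lemma~\ref{standard}(i). Then replace $\alpha_v^s$ by $\alpha_{v,t}$ on $\{\varrho\le r/2\}$. Neither step changes the class of $p_t\hat\alpha_v$. The rest of the form is independent of $t$ and has compact support in $\{\hf>0\}$. So its contribution to $p_t\hat\alpha_v$ is exponentially small. By Proposition~\ref{test},
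\[
|\sigma_t[v]|_{L^2}\le\big(1+O(t^{-J})\big)|v|_t\qquad(v\in Z).
\]
Minimizing over $v+Y$ gives $\|\sigma_t\|\le1+O(t^{-J})$. The same bound holds for $\sigma_t^\vee$.

By Proposition~\ref{duality}, $E_\infty^\vee$ is isometrically dual to $E_\infty$. By Lemma~\ref{standard}(ii), the transpose of $\sigma_t^\vee$ composed with $\sigma_t$ is the identity up to an exponentially small error. This gives the opposite inequality. In particular, $\sigma_t$ is injective. It is surjective because $\dim E_\infty^k\ge n_k$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
Choose a basis of $Y^k$ adapted to the weight filtration, and extend it to an adapted basis of $Z^k$. The Gram determinant for $|\cdot|_t$ of the resulting basis of $E_\infty^k$ is the ratio of those of $Z^k$ and $Y^k$. It therefore has an asymptotic expansion in $\R((\eps))$. By \eqref{leading}, its leading term is the Gram determinant in $\gr E_\infty^k$ multiplied by
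\[
(t/\pi)^{2\sum_\nu\nu\dim\gr_\nu E_\infty^k}.
\]
Since $\mu$ has norm one, Proposition~\ref{isometry} gives
\begin{equation}\label{l2}
-\log|\mu_t|_{L^2}\sim b\log(t/\pi)+\sum_{j\ge1}c_j\,t^{-j/m},
\end{equation}
with $b$ as in \eqref{b}. The $c_j$ depend only on $Y$, $Z$ and the forms $g$, and the latter are built from Taylor series along the zero set.

By \eqref{rsdef}, $\log\rs(t)=\log\|\mu_t\|^{RS}-\log|\mu_t|_{L^2}$. Now \eqref{l2}, \eqref{bzt} and Lemma~\ref{milnor} yield \eqref{exp} and \eqref{a}.\qed

\subsection{The filtration by the values of a function}\label{filt}
Let $f$ be any smooth function. A class lies in $\cF^c$ if and only if, for every $\eta>0$, it has a representative supported in $\{f>c-\eta\}$. In one direction, cut off a primitive defined on $\{f<c\}$. In the other, note that such a class vanishes on every compact cycle in $\{f<c\}$.

By Poincar\'e duality, the annihilator of $\cF^{c'}$ consists of the classes represented by $F^\vee$-valued forms supported in $\{f<c'\}$. Hence the annihilator of $\cF^{>c}$ is the space $\cF_c^\vee$ of classes which, for every $\eta>0$, have a representative supported in $\{f<c+\eta\}$.

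\subsection{Proof of Theorem \ref{main}(ii)}
Now $\hM$ is a disjoint union of copies $M_c$ of $M$, $c\in\R$, with $\hf=f-c$ on $M_c$. Accordingly, $Z=\bigoplus Z_c$ and $Y=\bigoplus Y_c$.

The cohomology classes of the admissible forms on $M_c$ lie in $\cF^c$, by Lemma~\ref{standard}(i). They fill $\cF^c$. Indeed, $f$ has finitely many critical values, so $\{f>c-\eta\}\subset O^+$ in $M_c$ for small $\eta$. In the same way, the classes of the dual admissible forms make up $\cF_c^\vee$.

By Lemma~\ref{standard}(ii) and Proposition~\ref{duality}, $\lambda(\alpha)\in Y_c$ if and only if $[\alpha]$ annihilates $\cF_c^\vee$, that is, $[\alpha]\in\cF^{>c}$. So $\lambda(\alpha)\mapsto[\alpha]$ identifies $Z_c/Y_c$ with $G_c$.

Choose each $\alpha_i$ on a single $M_c$. Multiplication by $e^{tf}$ takes $p_t\alpha_i$ to $e^{tc}\alpha_i$, and hence takes $\mu_t$ to $e^{t\chi_f(F)}\mu$. By \eqref{anomaly},
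\[
\log\|\mu_t\|^{RS}=\log\|\mu\|^{RS}+t\chi_f(F)-t\rk(F)\int_Mfe .
\]
Together with \eqref{l2} and \eqref{bz}, this proves \eqref{a0} and \eqref{a1}.\qed

\subsection{Proof of Corollary \ref{bott}}
Let $\Theta$ be the Gaussian Thom form \cite{MQ} of $N^-$ whose restriction to a fibre is
\[
\pi^{-n^-/2}\,|\det H_-|^{1/2}\exp\langle H_-y^-,y^-\rangle\,dv_{N^-}.
\]
For a closed form $\xi$ on $S$ with values in $F\otimes o(N^-)$, the form $\xi\wedge\Theta$ lies in $\cA$. These forms realize the Thom isomorphism onto $E_S$. Their pairing with the dual ones is, up to sign, the Poincar\'e pairing of $S$.

All weights of $\xi\wedge\Theta$ are at most $\nu=(n^--n^+)/4$. A Gaussian integral gives
\[
\big\|e^{-P}(\xi\wedge\Theta)^{[\nu]}\big\|_N^2=\pi^{-2\nu}\int_S\kappa|\xi|^2\,dv_S .
\]
By \eqref{leading}, the limit of $(t/\pi)^{-2\nu}g(v,v)$ is at most the right side of \eqref{kappa}. The same bound holds for $g^\vee$, with $-\nu$ and $\kappa^{-1}$. The two bounding metrics are dual to each other, and so are $g$ and $g^\vee$. Hence both bounds are equalities. This proves \eqref{kappa} and shows that no other weight occurs.

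If $S$ is a point of index $k$, then $\nu=k/2-n/4$, which gives the value of $b$. Moreover, $G_{-\eps}(y)=G_\eps(-y)$, and $y\mapsto-y$ acts on $E_S$ by a sign. So $t^{-2\nu}g$ is an even series in $\eps$. For a Morse form all of $E^k$ has this one weight. Hence only integral powers of $1/t$ occur in \eqref{l2}.\qed

\section{Arbitrary closed forms}\label{S:general}

\subsection{Proof of Theorem \ref{general}(i)}
Fix $\eta>0$, and apply Lemma~\ref{dualsystem} with $V=\{|\hf|<\eta\}$. For large $t$, the forms $p_t\alpha_i$ and $p_{-t}\beta_j$ give bases of two dual cohomology spaces. Their norms are $O(e^{\eta t})$. By Hadamard's inequality, each basis has volume $O(e^{n_k\eta t})$. The product of the two volumes is the absolute value of the determinant of the pairing, which tends to $1$. Hence the associated element $\mu_t$ of the determinant line satisfies
\[
\big|\log|\mu_t|_{L^2}\big|\le\eta t\sum_kn_k+O(1).
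\]
By Lemma~\ref{milnor} and \eqref{bzt}, $t^{-1}\log\|\mu_t\|^{RS}$ has a finite limit. So the upper and lower limits of $t^{-1}\log\rs(t)$ are finite and differ by at most $2\eta\sum n_k$. As $\eta$ is arbitrary, they are equal.

Let $\omega=df$. Take a basis of $H^k(M,F)$ adapted to the filtration $\cF$. By Section~\ref{filt}, a basis vector of level $c$ has norm $O(e^{-t(c-\eta)})$ for the metric $e^{-2tf}g^F$. The dual basis vector lies in $\cF_c^\vee$, so it has norm $O(e^{t(c+\eta)})$. The same volume argument gives $\log|\mu|_{L^2}=-t\chi_f(F)+o(t)$ for any fixed nonzero $\mu\in\det H^\bullet(M,F)$. Now \eqref{a1} follows from \eqref{anomaly}.\qed

\subsection{Proof of Theorem \ref{general}(ii)}
Let $C$ be a torus with an open disc removed, and let $M$ be the double of the handlebody $C\times[0,1]$. Then $\pi_1(M)=\pi_1(C)$ is free on two generators $x,y$. For each integer $q\ge1$, choose an open solid torus $U_q\subset C\times(\frac1{q+1},\frac1q)$ whose core represents $x^qy$. Let $f\le0$ be a smooth function with $\{f<0\}=\bigcup_qU_q$.

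For $\vartheta\in(0,1)$, let $F^\vartheta$ be the flat Hermitian line bundle with holonomy $x\mapsto e^{2\pi i\vartheta}$, $y\mapsto1$. We regard it as a real bundle of rank two. Its cohomology vanishes in degrees $0$ and $3$, and has complex dimension one in degrees $1$ and $2$. The space $H^1$ is spanned by the group cocycle $\zeta$ with $\zeta(x)=0$ and $\zeta(y)=1$. The Betti numbers do not depend on $\vartheta$, so $\rs(t)$ is continuous in $\vartheta$ for each $t$.

Since $n$ is odd, $a_1=\chi_f(F^\vartheta)$. We have $\cF^{>0}=0$. The space $H^2$ restricts to zero on $\{f<0\}$, so it contributes nothing to $a_1$. If $\vartheta$ is irrational, every $U_q$ is acyclic, and therefore $a_1=0$. If $q\vartheta\in\mathbb Z$, then $F^\vartheta$ is trivial on $U_q$ and $\zeta(x^qy)=1$. In this case $H^1\cap\cF^0=0$, so the minimax values in degree one are negative, and $a_1>0$.

For $j\ge1$, consider the set of $\vartheta$ such that $\log\rs(t)>\varphi(t)$ for some $t>j$. It is open, and by (i) it contains every rational number in $(0,1)$. By Baire's theorem, some irrational $\vartheta$ belongs to all these sets.\qed

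\subsection{An analytic example}\label{sphere}
Let $M=S^2$ and $F=\R$. The constant $1$ has squared norm $\int e^{-2tf}$. The class of degree two with integral one has squared norm $(\int e^{2tf})^{-1}$. By \eqref{anomaly},
\[
\log\rs(t)=\log\rs(0)-t\int_Mfe-\frac12\log\int_Me^{-2tf}+\frac12\log\int_Me^{2tf}.
\]
Take $f=x_1^2x_2^2$ on the unit sphere. The last two integrals are asymptotic to positive multiples of $t^{-1/2}\log t$ and $t^{-1}e^{t/2}$ respectively. So $\log\rs(t)$ contains the term $-\frac12\log\log t$, and the hypothesis of Theorem~\ref{main} cannot be replaced by analyticity.

\end{document}
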